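\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\H{\mathbb{H}}
\def\SL{{\rm SL}}
\def\cP{\mathcal{P}}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\right)}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The values of Dedekind sums]{The values of Dedekind sums and the least modulus at which they occur}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rational numbers which are values of Dedekind sums, as conjectured by Girstmair. We show that each value $k/q$ of the normalized sum occurs at a modulus of size at most $k^2\exp(C(\log q)^4)$. For fixed $q$ we prove that the least such modulus is eventually a quadratic quasi-polynomial in $k$, and we find its smallest leading coefficient.
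\end{abstract}

\maketitle

\section{Introduction}

The range of the Dedekind sum has been studied since Rademacher and Grosswald \cite{RG} raised the problem of describing it. Hickerson \cite{Hi} showed that the range is dense in the real line. Girstmair showed that every rational fractional part occurs for the normalized sum \cite{G1}. He later found congruence restrictions on its values and conjectured that there are no others \cite{G2}. Kural \cite{Ku} proved this conjecture when the denominator is even, when it is a square divisible by $3$ or $5$, and when it is at most $200$.

In this paper we give a proof for all denominators, and we study how large the modulus must be before a given value appears. For coprime integers $d$ and $c\geq1$ let
\[
 S(d,c):=12\,s(d,c)=12\sum_{n=1}^{c-1}\Big(\frac nc-\frac12\Big)\Big(\frac{dn}c-\Big\lfloor\frac{dn}c\Big\rfloor-\frac12\Big).
\]
We call $c$ the \emph{modulus}. For example,
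\[
 S(1,3)=\tfrac23,\qquad S(1,4)=\tfrac32,\qquad S(1,5)=\tfrac{12}5,\qquad S(5,18)=\tfrac89 .
\]
The only integer value of $S$ is $0$ (see \cite{RG}). So throughout we consider fractions $k/q$ with $q\geq2$ and $(k,q)=1$.

\begin{theorem}\label{thm:values}
The fraction $k/q$ is a value of $S$ if and only if the following conditions hold.
\begin{enumerate}
\item[(a)] If $3\nmid q$, then $3\mid k$.
\item[(b)] If $q$ is odd, then $k\equiv q-1\pmod 4$. If $q$ is an odd square, then $8\mid k$.
\end{enumerate}
\end{theorem}

The necessity of (a) and (b) is Girstmair's theorem \cite{G2}, and their sufficiency is his conjecture. We call $k/q$ \emph{admissible} if it satisfies these conditions, and in that case we set
\[
 B(k/q):=\min\{c\geq1:\ S(d,c)=k/q\ \text{ for some }d\}.
\]

\begin{theorem}\label{thm:bounds}
There is an absolute constant $C$ such that for every admissible $k/q$ we have
\[
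 \frac{k^2}{144\,q^3}\ \leq\ B(k/q)\ \leq\ k^2\exp\big(C(\log q)^4\big).
\]
\end{theorem}

Thus $B$ grows quadratically in $k$. A model for this growth is the identity
\begin{equation}\label{eq:family}
 S\big(e,\,q(e^2+1)\big)=S(e,q)+\Big(q-\frac1q\Big)e\qquad (e\geq1,\ (e,q)=1),
\end{equation}
which follows from two applications of the reciprocity law. We will show that finitely many families of this kind account for all large values with a given denominator.

\begin{theorem}\label{thm:quasi}
Fix $q\geq2$. There is a multiple $M$ of $24q$ such that, on each admissible residue class of $k$ modulo $M$, the function $B(k/q)$ agrees for large positive $k$ with a polynomial in $k$ of degree two. Moreover,
\[
 \liminf_{k\to\infty}\ \frac{B(k/q)}{k^2}=\frac{q}{(q^2-1)^2},
\]
where $k$ runs over the admissible numerators.
\end{theorem}

Since $S(-d,c)=-S(d,c)$, this also describes negative $k$.

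\begin{remark}
We have not been able to replace the factor $\exp(C(\log q)^4)$ in Theorem~\ref{thm:bounds} by a power of $q$.
\end{remark}

The Dedekind sums with fractional part $r$ are the values of a logarithm of the modular unit $\Delta(z)/\Delta(z+r)$ on a set of CM points. A congruence subgroup permutes these points and changes the values by the periods of the logarithm. The period around a suitable cusp gives Girstmair's result \cite{G2} that the values with denominator $q$ are invariant under translation by $q^2-1$. To control the remaining periods we use the familiar fact that congruence modular forms have bounded denominators, which limits the roots that one can extract from a modular unit (compare \cite{ASD}).

Section~\ref{sec:eta} sets up this description. In Section~\ref{sec:construct} we construct the required values. The last two sections treat the least modulus.

\section{Dedekind sums and the eta-function}\label{sec:eta}

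We recall some standard facts (see \cite{RG}). The sum $S(d,c)$ depends only on $d\bmod c$, and it is unchanged when $d$ is replaced by its inverse $\bar d$ modulo $c$. We have $|S(d,c)|<c$ and $cS(d,c)\in\Z$, together with
\begin{align}
 S(d,c)+S(c,d)&=\frac cd+\frac dc+\frac1{cd}-3&&(c,d\geq1),\label{eq:recip}\\
 cS(d,c)&\equiv c+1-2\leg dc\pmod 8&&(c\text{ odd}).\label{eq:mod8}
\end{align}

Let $\Gamma:=\SL_2(\Z)$, $T:=\mat1101$ and $e(z):=e^{2\pi iz}$. For $\gamma=\mat abcd$ write $j(\gamma,z):=cz+d$. Define
\[
 L(z):=\sum_{n\geq1}\Log(1-e(nz)),\qquad \log\eta(z):=\frac{\pi iz}{12}+L(z),\qquad \Delta:=\eta^{24}.
\]
For $\gamma\in\Gamma$ with $c>0$, Dedekind's formula states that
\begin{equation}\label{eq:dedekind}
 \log\eta(\gamma z)=\log\eta(z)+\frac{\pi i}{12}\Phi(\gamma)+\frac12\Log\frac{cz+d}i,
 \qquad \Phi(\gamma):=\frac{a+d}c-S(d,c)\in\Z .
\end{equation}
If also $d>0$, then \eqref{eq:recip} gives
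\begin{equation}\label{eq:phi}
 \Phi(\gamma)=\frac{b-c}d+S(c,d)+3.
\end{equation}

Fix a rational number $0<r<1$ with denominator $q$, and put $N:=q^2$ and $\sigma:=\mat1r01$. Define
\[
 G(z):=\frac{12}{\pi i}\big(L(z)-L(z+r)\big),\qquad\text{so that}\qquad
 e(G(z))=e(r)\frac{\Delta(z)}{\Delta(z+r)} .
\]
Let $\cP$ be the set of $z\in\H$ for which there exists $\gamma\in\Gamma$ with $\gamma z=z+r$ and $j(\gamma,z)=i$.

\begin{lemma}\label{lem:points}
The set $\cP$ consists of the points $z=(-d+i)/c$ with $c\geq1$, $(c,d)=1$ and $S(d,c)\equiv r\pmod1$. At such a point we have $G(z)=S(d,c)$. Furthermore, $c=qm$ for some divisor $m$ of $d^2+1$.
\end{lemma}

\begin{proof}
The condition $j(\gamma,z)=i$ says that $c>0$ and $z=(-d+i)/c$. In that case $\gamma z=z+(a+d)/c$. For given $c$ and $d$, the entry $a$ may be any inverse of $d$ modulo $c$. Since $\Phi(\gamma)\in\Z$, it can be chosen with $(a+d)/c=r$ exactly when $S(d,c)\equiv r\pmod 1$.

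At this point the last term of \eqref{eq:dedekind} vanishes, and we obtain $G(z)=S(d,c)$. Finally, $(a+d)/c=r$ implies that $q\mid c$ and that $m=c/q$ divides $a+d$. Hence $d^2\equiv-ad\equiv-1\pmod m$.
\end{proof}

Let $\Gamma_r:=\Gamma\cap\sigma^{-1}\Gamma\sigma$. This group contains the principal congruence subgroup $\Gamma(N)$.

\begin{lemma}\label{lem:action}
The group $\Gamma_r$ preserves $\cP$, and there is a homomorphism $\psi:\Gamma_r\to\Z$ with
\[
 G(gz)=G(z)+\psi(g)\qquad(g\in\Gamma_r,\ z\in\H).
\]
\end{lemma}

\begin{proof}
Put $g^*:=\sigma g\sigma^{-1}\in\Gamma$. Then $g^*(z+r)=gz+r$ and $j(g^*,z+r)=j(g,z)$. It follows that $e(G)$ is invariant under $g$. So the continuous function $G(gz)-G(z)$ is a constant integer, and this integer is additive in $g$.

Suppose that $z\in\cP$, with associated matrix $\gamma$. Then $\gamma':=g^*\gamma g^{-1}$ maps $gz$ to $gz+r$, and
\[
 j(\gamma',gz)=j(g^*,z+r)\,j(\gamma,z)\,j(g,z)^{-1}=i.\qedhere
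\]
\end{proof}

We will need the behavior of $G$ at the cusps. Suppose that $A\in\Gamma$ has first column $(x,y)$ with $y\geq1$. Let $y'$ be the denominator of $x/y+r$, and put $u:=y/y'$. Comparing first columns, we see that $\sigma A=A'\mat u\beta0{1/u}$ for some $A'\in\Gamma$ and $\beta\in\Q$. Therefore $e(G(Aw))$ is a constant multiple of $\Delta(w)/\Delta(u^2w+u\beta)$, and
\begin{equation}\label{eq:cusp}
 G(Aw)=\frac{12}{\pi i}\big(\log\eta(w)-\log\eta(u^2w+u\beta)\big)+\text{constant}.
\end{equation}
Letting $\im w\to\infty$ gives
\begin{equation}\label{eq:parabolic}
 \psi(AT^hA^{-1})=h(1-u^2)\qquad\text{whenever }AT^hA^{-1}\in\Gamma_r .
\end{equation}

One cusp is particularly useful. Choose $A_0=\mat{-qr}{*}{q}{s}\in\Gamma$ with $0<s<q$. Its entries have absolute value at most $q$, and
\[
 \sigma A_0=\mat0{-1}1{qs}\mat q00{1/q}.
\]
Thus $u=q$ and $\beta=0$, and we have
\begin{equation}\label{eq:gamma0}
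 \Gamma_r=A_0\Gamma_0(N)A_0^{-1},\qquad \psi(A_0TA_0^{-1})=1-N.
\end{equation}

\section{Construction of values and proof of Theorem~\ref{thm:values}}\label{sec:construct}

By Lemmas~\ref{lem:points} and~\ref{lem:action}, the values of $S$ with fractional part $r$ form a union of cosets of $\psi(\Gamma_r)$. We first show that this group is large. We then produce one value in each coset that we need.

\subsection{The group of periods}

\begin{proposition}\label{prop:periods}
The group $\psi(\Gamma_r)$ contains $\gcd(24,q^2-1)$.
\end{proposition}

\begin{proof}
By \eqref{eq:gamma0} we have $\psi(\Gamma_r)=n\Z$ for some positive divisor $n$ of $q^2-1$. We must show that $n\mid24$. This is clear if $q=2$, so suppose that $q\geq3$, and let $\zeta:=e(r)$.

The function $f:=e(G/n)$ is holomorphic on $\H$ and invariant under $\Gamma(N)$. It is meromorphic at the cusps, because $f^n$ is. It has an expansion
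\[
 f(z)=1-\frac{24(1-\zeta)}n\,e(z)+\cdots\in\Q(\zeta)[[e(z)]].
\]
For large $t$, the product $f\Delta^t$ is a cusp form on $\Gamma(N)$. The space of cusp forms of any weight at least $2$ on $\Gamma(N)$ has a basis with integral Fourier coefficients \cite[Theorem~3.52]{Sh}. So the coefficients of $f\Delta^t$, and hence those of $f$, have bounded denominators.

Fix a prime ideal of $\Z[\zeta]$. For a nonzero power series with bounded denominators, let $v$ denote the least valuation of a coefficient. By Gauss's lemma, $v$ is additive on products. We have
\[
 f^n=\prod_{m\geq1}\left(\frac{1-e(mz)}{1-\zeta^me(mz)}\right)^{24}\in1+e(z)\Z[\zeta][[e(z)]],
\]
so $v(f)=0$. It follows that $24(1-\zeta)/n\in\Z[\zeta]$. Since $q\geq3$, the elements $1$ and $\zeta$ belong to a $\Z$-basis of $\Z[\zeta]$. Therefore $n\mid24$.
\end{proof}

\subsection{An initial value}

\begin{proposition}\label{prop:initial}
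Let $k/q$ be admissible. There are coprime integers $0<d<c\leq q^{O(1)}$ such that $k/q-S(d,c)$ is an integer divisible by $\gcd(24,q^2-1)$.
\end{proposition}

\begin{proof}
We first choose an auxiliary integer $d_0$ prime to $q$. If $q$ is even, take $d_0=\pm1$ with $kd_0\equiv1\pmod4$. If $q$ is odd, take an even integer $0<d_0<2q$ with
\begin{equation}\label{eq:choice}
 k\equiv q+1-2\leg{d_0}q\pmod8 .
\end{equation}
This is possible by (b). Indeed, if $q$ is not a square then the Jacobi symbol takes both signs, and the right side runs over both classes which are congruent to $q-1$ modulo $4$. If $q$ is a square then the right side is divisible by $8$.

Write $d_0^2+1=m_0t$, where every prime factor of $m_0$ divides $q$ and $(t,q)=1$. Note that $t=1$ when $q$ is even. The conditions
\[
 kd_0\,p\equiv t\pmod q,\qquad p\equiv1\pmod4
\]
are therefore compatible, and they define a reduced residue class. By Linnik's theorem \cite{Li} this class contains a prime $p\leq q^{O(1)}$. Put $m:=m_0p$ and $c:=qm$, and choose $0<d<c$ with
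\[
 d\equiv d_0\pmod{qm_0},\qquad d^2\equiv-1\pmod p .
\]
Then $d^2+1\equiv kmd$ both modulo $qm_0$ and modulo $p$. So $a:=km-d$ satisfies $ad\equiv1\pmod c$ and $(a+d)/c=k/q$. By \eqref{eq:dedekind} we have
\[
 S(d,c)=k'/q\qquad\text{with}\qquad k'\equiv k\pmod q .
\]

If $3\nmid q$, then $3$ divides both $k$ and $k'$, since (a) is necessary.

Suppose that $q$ is odd. Then $m$ is an odd divisor of $d^2+1$, so $m\equiv1\pmod4$. From $(1+d)^2\equiv2d\pmod m$ we obtain $\leg dm=\leg2m$. Hence \eqref{eq:mod8} becomes
\[
 k'm\equiv qm+1-2\leg{d_0}q\leg2m\pmod8 .
\]
In particular $k'$ is even. In each of the cases $m\equiv1,5\pmod8$ this reduces to $k'\equiv q+1-2\leg{d_0}q\pmod 8$. By \eqref{eq:choice} we have $k'\equiv k\pmod8$.

Thus $\gcd(24,q^2-1)$ divides $k-k'$. Being prime to $q$, it also divides $(k-k')/q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:values}}
Let $k/q$ be admissible, with fractional part $r$. Take $c$ and $d$ from Proposition~\ref{prop:initial}, and put $z:=(-d+i)/c\in\cP$. By Proposition~\ref{prop:periods} there exists $g\in\Gamma_r$ with $\psi(g)=k/q-S(d,c)$. Then $gz\in\cP$ and $G(gz)=k/q$. By Lemma~\ref{lem:points}, $k/q$ is a Dedekind sum with modulus
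\begin{equation}\label{eq:modulus}
 \frac1{\im gz}=c\,|j(g,z)|^2 .
\end{equation}
This proves the theorem.\qed

\section{Proof of Theorem~\ref{thm:bounds}}\label{sec:bounds}

In this section all implied constants are absolute. We write $\|g\|$ for the operator norm of a matrix, and we set $\lambda:=\log q$.

\subsection{The upper bound}
We must realize each period by a matrix of small norm. We begin by doing so approximately.

\begin{lemma}\label{lem:approx}
For each $x\in\Z$ there exists $h_x\in\Gamma_r$ with
\[
 \psi(h_x)=x+O(\lambda^2),\qquad \|h_x\|\leq(1+|x|)\exp(O(\lambda^2)).
\]
\end{lemma}

\begin{proof}
By Chebyshev's bound there is a set $\mathcal L$ of primes $\ell$ with $7\leq\ell\ll\lambda$ and $\ell\nmid q$ whose product $D$ exceeds $N$. For $\ell\in\mathcal L$ and $0<c<\ell$, choose $0<b<\ell$ with $Nbc\equiv-1\pmod\ell$, and let $g=\mat ab{Nc}\ell\in\Gamma_0(N)$. By \eqref{eq:dedekind}, \eqref{eq:phi} and \eqref{eq:cusp} we have
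\begin{align*}
 \psi(A_0gA_0^{-1})&=\Phi\mat ab{Nc}\ell-\Phi\mat a{Nb}c\ell\\
 &=(1-N)\frac{b+c}\ell+S(Nc,\ell)-S(c,\ell)=(1-N)\frac{b+c}\ell+O(\ell).
\end{align*}
The map $c\mapsto b+c\bmod\ell$ is at most two-to-one, so it takes at least $(\ell-1)/2$ values. Since $\ell\geq7$, the Cauchy--Davenport theorem shows that every residue modulo $\ell$ is a sum of three such values.

Choose $n\in\Z$ with $|(1-N)n/D-x|\leq1$, and write
\[
 \frac nD\equiv\sum_{\ell\in\mathcal L}\frac{t_\ell}\ell\pmod1,\qquad t_\ell\in\Z.
\]
For each $\ell$ take three matrices as above whose values of $b+c$ add up to $t_\ell$ modulo $\ell$. Let $h$ be the product of the conjugates $A_0gA_0^{-1}$ of all these matrices. There are $O(\lambda)$ factors, each of norm $q^{O(1)}$, and
\[
 \psi(h)=(1-N)\Big(\frac nD+\nu\Big)+O(\lambda^2)
\]
for some integer $\nu\ll|x|+\lambda$. By \eqref{eq:gamma0} we may take $h_x:=hA_0T^{-\nu}A_0^{-1}$.
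\end{proof}

\begin{proposition}\label{prop:short}
For each $x\in\psi(\Gamma_r)$ there exists $g\in\Gamma_r$ with $\psi(g)=x$ and
\[
 \|g\|\leq(1+|x|)\exp(O(\lambda^4)).
\]
\end{proposition}

\begin{proof}
The cosets of $\Gamma_0(N)$ in $\Gamma$ have representatives of norm $q^{O(1)}$. By Schreier's lemma and \eqref{eq:gamma0}, the group $\Gamma_r$ has generators $g_i$ of norm $q^{O(1)}$. By \eqref{eq:dedekind}, \eqref{eq:cusp} and \eqref{eq:gamma0} we have $|\psi(g_i)|\leq R$ for some $R\leq q^{O(1)}$.

We may assume that $h_0$ is the identity. Let $\mathcal H$ consist of the matrices
\[
 h_{\psi(g_i)}^{-1}g_i\qquad\text{and}\qquad h_y^{-1}h_{y+1}\quad(y\in\Z,\ |y|\leq R),
\]
together with their inverses. The group generated by $\mathcal H$ contains every $h_y$ with $|y|\leq R$, and hence every $g_i$. So it equals $\Gamma_r$. Each $h\in\mathcal H$ satisfies $\|h\|\leq\exp(O(\lambda^2))$ and $\psi(h)\ll\lambda^2$.

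Choose a positive element $a$ of $\psi(\mathcal H)$, and put $x':=x-\psi(h_x)\ll\lambda^2$. The group $\psi(\Gamma_r)/a\Z$ has at most $a$ elements. So $x'$ is congruent modulo $a$ to a sum of fewer than $a$ elements of $\psi(\mathcal H)$. The difference is a multiple of $a$ of size $O(a\lambda^2)$. Hence $x'$ is exactly a sum of $O(\lambda^2)$ elements of $\psi(\mathcal H)$. Multiplying $h_x$ by the corresponding matrices gives $g$.
\end{proof}

We apply Proposition~\ref{prop:short} in the proof of Theorem~\ref{thm:values}. There we have $c\leq q^{O(1)}$, $|z|\leq2$ and $|\psi(g)|\leq|k|+c$. The upper bound now follows from \eqref{eq:modulus}.

\subsection{The lower bound}
Suppose that $S(d,c)=k/q$ with $0<d<c$, and write $d/c=[0;a_1,\dots,a_n]$. The formula of Barkan, Hickerson and Knuth (see \cite{Hi}) states that
\[
 S(d,c)=\frac{d+\bar d}c+\sum_{j=1}^n(-1)^{j+1}a_j-2+(-1)^n,
\]
where $0<\bar d<c$. In particular,
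\begin{equation}\label{eq:BHK}
 |S(d,c)|\leq3+\sum_{j=1}^na_j .
\end{equation}

Let $x_j/y_j$ be the convergents, and put $e_j:=y_jd-x_jc$. For $0\leq j<n$ we have
\[
 c=y_{j+1}|e_j|+y_j|e_{j+1}|\geq a_{j+1}y_j|e_j|.
\]
By Lemma~\ref{lem:points}, the integer $m=c/q$ divides $y_j^2+e_j^2$. So $\max(y_j,|e_j|)\geq\sqrt{m/2}$, and
\begin{equation}\label{eq:quotient}
 a_{j+1}\leq\frac c{y_j|e_j|}\leq\frac{\sqrt{2qc}}{\min(y_j,|e_j|)} .
\end{equation}
Each of the sequences $y_0,y_1,\dots$ and $|e_{n-1}|,|e_{n-2}|,\dots$ dominates the Fibonacci sequence $1,1,2,3,\dots$, whose reciprocals have sum less than $3.4$. Since $qc\geq4$, we obtain
\[
 |k|/q\leq3+6.8\sqrt{2qc}\leq12\sqrt{qc}.
\]
This gives the lower bound.\qed

\section{Proof of Theorem~\ref{thm:quasi}}

In this section implied constants may depend on $q$. We fix the fractional part $r$ and write $v=k/q$. The next lemma shows that a large value is attained, with least modulus, near one of finitely many cusps.

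\begin{lemma}\label{lem:horoball}
There are $\delta>0$ and a finite set $\mathcal A$ of matrices in $\Gamma$ with positive lower left entry which have the following property. For every sufficiently large admissible $v\equiv r\pmod1$, there exist $z\in\cP$ and $A\in\mathcal A$ with
\[
 G(z)=v,\qquad \im z=1/B(v),\qquad \im A^{-1}z\geq\delta .
\]
\end{lemma}

\begin{proof}
Let $c=B(v)$, and let $S(d,c)=v$ with $0<d<c$. By Theorem~\ref{thm:bounds} and \eqref{eq:BHK} we have $\sum a_j\gg\sqrt c$.

We have $y_{j+2}\geq2y_j$ and $|e_j|\geq2|e_{j+2}|$. So by \eqref{eq:quotient}, the indices with $\min(y_j,|e_j|)>Y$ contribute $O(\sqrt c/Y)$ to $\sum a_{j+1}$. Take $Y$ to be a large constant. Only boundedly many indices remain, so one of them has $a_{j+1}\gg\sqrt c$. For this index we have
\[
 \min(y_j,|e_j|)\leq Y,\qquad y_j|e_j|\ll\sqrt c .
\]
Replacing $d$ by $\bar d$ exchanges the roles of $y_j$ and $e_j$ in the congruence $e_j\equiv y_jd\pmod c$. We may therefore assume that $yd-xc=e$ for integers $x,y,e$ with
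\[
 1\leq y\leq Y,\qquad e\ll\sqrt c,\qquad x\ll1 .
\]
After dividing by a common factor, we may also assume that $(x,y)=1$.

For each of the finitely many possible pairs, fix $A\in\Gamma$ with first column $(-x,y)$. With $z=(-d+i)/c$ we have
\[
 \im A^{-1}z=\frac{\im z}{|yz+x|^2}=\frac c{e^2+y^2}\gg1.\qedhere
\]
\end{proof}

By Lemma~\ref{lem:points}, each $z=(-d+i)/c\in\cP$ is a root of the integral polynomial
\[
 qcX^2+2qdX+(d^2+1)/m,
\]
which has discriminant $-4q^2$. So every point $w$ which is $\Gamma$-equivalent to a point of $\cP$ has the form
\begin{equation}\label{eq:cm}
 w=\frac{b+iq}a\qquad\text{with}\qquad a,b\in\Z,\ a\geq1 .
\end{equation}
Only finitely many such points modulo $N\Z$ satisfy $\im w\geq\delta$. Therefore the points given by Lemma~\ref{lem:horoball} lie in finitely many families
\[
 z_n=A(w+nN)\qquad(n\in\Z).
\]
Each family is contained in $\cP$, since $AT^NA^{-1}\in\Gamma(N)$. Let $(y,y^*)$ be the bottom row of $A$, and let $u=y/y'$ be as in \eqref{eq:cusp}. By \eqref{eq:parabolic} we have
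\[
 G(z_n)=G(z_0)+nN(1-u^2),\qquad \frac1{\im z_n}=\frac{|y(w+nN)+y^*|^2}{\im w}.
\]

A family with $u=1$ gives a single value, and may be discarded. In any other family the value $v$ runs over an arithmetic progression, and the modulus is a quadratic polynomial in $v$ with leading coefficient
\begin{equation}\label{eq:leading}
 \frac{y^2}{(1-u^2)^2\,\im w}.
\end{equation}
For large $v$, the number $B(v)$ is the least value at $v$ of those polynomials whose progressions contain $v$. The set of these polynomials depends only on the class of $k$ modulo a suitable multiple $M$ of $24q$. Among finitely many polynomials, one is eventually the least. Since there are finitely many choices of $r$, the first assertion follows.

It remains to bound \eqref{eq:leading}. The point $u^2w+u\beta$ is $\Gamma$-equivalent to $z_0+r$, and hence to $z_0$. Applying \eqref{eq:cm} to this point and to $w$ gives $\im w\leq q\min(1,u^{-2})$. Put $y_-:=\min(y,y')$ and $y_+:=\max(y,y')$. Then \eqref{eq:leading} is at least
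\[
 \frac{y_-^2}{q\,(1-y_-^2/y_+^2)^2}.
\]
If $y_-=1$, then $y_+=q$, and this quantity equals $q^3/(q^2-1)^2$. If $y_-\geq2$, then it is at least $4/q$, which is larger. Thus
\[
 \liminf_{v\to\infty}\frac{B(v)}{v^2}\geq\frac{q^3}{(q^2-1)^2}.
\]

For the reverse inequality we use \eqref{eq:family}. Let $\bar e$ be an inverse of $e$ modulo $q$. Since $S(e,q)\equiv(e+\bar e)/q\pmod1$, the value $v$ in \eqref{eq:family} is congruent to $\bar e/q$ modulo $1$, and so it has denominator $q$. As $e\to\infty$ we have
\[
 \frac{B(v)}{v^2}\leq\frac{q(e^2+1)}{v^2}\longrightarrow\frac{q^3}{(q^2-1)^2}.
\]
Substituting $v=k/q$ completes the proof.\qed

\end{document}
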